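# Donaldson Invariants for Both Orientations, Without Flat Connections

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct closed 4-manifolds that are symplectic for both orientations and whose fundamental groups have no nontrivial finite quotients. They carry no nontrivial flat connection, yet their Donaldson and Seiberg–Witten invariants are nonzero for both orientations. So Kotschick's vanishing conjecture becomes false if "simply connected" is weakened to "without finite covers." More generally, every finitely presented group is realized up to profinite completion. The examples without finite covers are aspherical, and the simply connected case remains open.

## 1. Background and Statement of Results

Gauge theory treats the two orientations of a 4-manifold differently. Reversing the orientation exchanges $F_A^+$ with $F_A^-$ and gives new moduli spaces. Sadun's representative for $\mu$ of a point [Sa] shows the asymmetry: either half of the curvature represents the class, but only $F_A^-$ is useful on anti-self-dual connections. That construction was aimed at the simple type conjecture, and a proof of the Seiberg–Witten form of that conjecture has recently been announced [ST]. Another structural question of the same period is still open. Can both sets of moduli spaces carry nonzero invariants?

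For a product of two surfaces of positive genus they do. For simply connected manifolds they are expected not to (see [Ko], and [KNY, Conjecture 1.8] for this formulation).

**Kotschick's Conjecture.** *A closed simply connected 4-manifold with $b^+>1$ and $b^->1$ has vanishing Seiberg–Witten invariants for at least one orientation.*

Yasui [Y] and Kato, Nakamura and Yasui [KNY] proved the mod 2 version for manifolds without 1-handles, when $b^\pm\not\equiv1 \pmod 4$. In the other direction, the hypothesis $H_1=0$ is not enough. Fintushel, Park and Stern [FPS] kill $H_1$ of a product of surfaces by Luttinger surgeries, and these surgeries are symplectic for both orientations.

The fundamental group enters Donaldson theory most visibly through flat connections, which form the lowest stratum of the compactified moduli space (compare [Sa, §4]). One might therefore hope to prove the conjecture by showing that nonzero invariants for both orientations force a nontrivial flat connection or a finite cover. We show that they force neither.

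Call a closed connected oriented 4-manifold *doubly symplectic* if it has symplectic forms $\omega_+$ and $\omega_-$ inducing opposite orientations.

**Theorem 1.** *There are doubly symplectic 4-manifolds $Y$, with arbitrarily large $b_2$, such that:*

1. *$\pi_1(Y)$ has no nontrivial finite quotient. In particular $H_1(Y;\mathbb Z)=0$, and every flat connection on $Y$ with structure group in $GL_n(\mathbb C)$ is trivial.*
2. *$b^+=b^-\equiv 3\pmod 4$.*
3. *For each orientation the Donaldson invariants are nonzero, and some Seiberg–Witten invariant equals $\pm1$.*
4. *$Y$ is aspherical.*

Theorem 4 below extends this: up to profinite completion, every finitely presented group is the fundamental group of a doubly symplectic manifold. I know of no earlier doubly symplectic manifold with $b^\pm>1$ shown to have no finite covers. Because of (4), Theorem 1 falls short of disproving Kotschick's conjecture itself.

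Section 2 proves a rigidity theorem for finite quotients of surface groups. Section 3 realizes its hypotheses inside a doubly symplectic manifold. Section 4 treats arbitrary groups and discusses what remains.

The idea of destroying finite quotients by amalgamating along subgroups of finite index goes back to Bhattacharjee [Bh] and Burger–Mozes [BM]. Automorphisms of finite index subgroups of free groups are played against each other in [B+]. The symplectic tools are due to Gompf [G] and Luttinger [Lu], and dual tori are used to control meridians as in [BK] and [FPS].

## 2. Finite Quotients of Surface Groups

Let
$$\Lambda=\Big\langle a_1,b_1,\dots,a_g,b_g \;\Big|\; \prod_i[a_i,b_i]\Big\rangle,\qquad [a,b]=aba^{-1}b^{-1}.$$
Let $u:\Lambda\to\mathbb Z$ send $b_g$ to $1$ and the other generators to $0$. Then $\Lambda'=u^{-1}(2\mathbb Z)$ is the group of a double cover. Call a subgroup of a surface group *invariant* if every orientation-preserving automorphism preserves it. Invariant subgroups are normal.

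Each of $\Lambda$ and $\Lambda'$ has many invariant subgroups of finite index, but the two families are incompatible.

**Theorem 2.** *Let $g\ge7$, and let $N\subset\Lambda$ and $N'\subset\Lambda'$ be invariant subgroups of finite index. If $N\cap\ker u=N'\cap\ker u$, then $N=\Lambda$.*

*Proof.* Call the pairs $h_i=(a_i,b_i)$ the *handles* of $\Lambda$. Put $c=[a_{i+1},b_{i+1}]$. The substitution
$$(h_i,h_{i+1})\mapsto(h_{i+1},\,c^{-1}h_ic)$$
fixes the relator and defines an orientation-preserving automorphism. By moving unwanted handles to the right, we see that any $k$ handles, taken in increasing order, are the image of $(h_1,\dots,h_k)$ under such an automorphism.

Let $Q=\Lambda/N$. A $k$-tuple of pairs of elements of $Q$ defines a homomorphism from the free group $F_{2k}$ to $Q$. Since $N$ is invariant, all increasing $k$-tuples of handles give the same kernel $M_k\subset F_{2k}$.

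Now put $t=b_g$ and $w=\prod_{i<g}[a_i,b_i]$. The relation of $\Lambda$ reads $ta_gt^{-1}=wa_g$. The Reidemeister–Schreier method, with transversal $\{1,t\}$, presents $\Lambda'$ with the single relator $(twt^{-1})\,w\,[a_g,t^2]$. This is a standard presentation, with handles
$$th_1t^{-1},\dots,th_{g-1}t^{-1},\ h_1,\dots,h_{g-1},\ (a_g,t^2). \tag{1}$$
As before, all increasing $k$-tuples from (1) give the same kernel $M'_k$ for the map $F_{2k}\to\Lambda'/N'$. For $k\le g-1$, the tuple $(h_1,\dots,h_k)$ occurs in both lists and lies in $\ker u$. Hence
$$M_k=M'_k\qquad(k\le g-1). \tag{2}$$

Call a $k$-tuple of pairs in $Q$ *good* if its kernel is exactly $M_k$. A subsequence of a good tuple is good. We write $P^s=s^{-1}Ps$, and claim the following.

$(*)$ *Let $m\le3$. If $(P_1,\dots,P_m,R)$ is good and $s$ is the second entry of $R$, then $(P_1,\dots,P_m,P_1^s,\dots,P_m^s)$ is good.*

The kernel of the new tuple is the preimage of $M_{m+1}$ under a fixed homomorphism $F_{4m}\to F_{2m+2}$. So it suffices to check $(*)$ for one good tuple. We take the image of $(h_1,\dots,h_m,h_g)$. After conjugation by $t$, which does not change the kernel, the new tuple is the image of
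$$(th_1t^{-1},\dots,th_mt^{-1},h_1,\dots,h_m).$$
This is an increasing tuple from (1), and it lies in $\ker u$. Its kernel modulo $N$ therefore equals its kernel modulo $N'$, which is $M'_{2m}$. Since $2m\le g-1$, equation (2) proves $(*)$.

Let $(A_0,B_0,C_0)$ be the image of $(h_1,h_2,h_3)$, and define
$$(A_{n+1},B_{n+1},C_{n+1})=(B_n,\,A_n^{s},\,B_n^{s}),$$
where $s$ is the second entry of $C_n$. By $(*)$ with $m=2$ and induction, $(A_n,A_{n+1},B_{n+1},C_{n+1})$ is good for every $n$.

Suppose that $(V,A_n,B_n,C_n)$ is good. By $(*)$ with $m=3$, so is $(V,A_n,B_n,V^s,A_n^s,B_n^s)$. Deleting the second and fourth entries shows that $(V,A_{n+1},B_{n+1},C_{n+1})$ is good. Taking $V=A_l$, we conclude that $(A_l,A_n)$ is good whenever $l<n$.

Since $Q$ is finite, $A_l=A_n$ for some $l<n$. The kernel of this pair is $M_2$, so $a_1a_2^{-1}\in N$. The automorphism $a_1\mapsto a_1b_1$ gives $a_1b_1a_2^{-1}\in N$, and hence $b_1\in N$. The automorphism $b_1\mapsto b_1a_1$ then gives $a_1\in N$. Thus $M_1=F_2$, and every handle lies in $N$. QED.

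## 3. Construction of the Manifolds

In a doubly symplectic manifold, call a closed connected surface *admissible* if it has trivial normal bundle and is symplectic for both forms. The two forms may orient it differently. We write $\nu$ for an open tubular neighborhood.

### Three operations

*Sums.* Let $S_1\subset X_1$ and $S_2\subset X_2$ be framed admissible surfaces in two separate manifolds, and let $\phi:S_1\to S_2$ be any diffeomorphism. Glue the complements of the $\nu S_i$ by $(x,\theta)\mapsto(\phi(x),\pm\theta)$, with the sign that respects the orientations of the $X_i$. The result is doubly symplectic.

To see this, treat $\omega_+$ and $\omega_-$ separately. Multiply the form on $X_2$ by a nonzero constant, possibly negative, so that $\phi$ preserves symplectic orientation and total area. This does not change the orientation that the form induces on $X_2$. Gompf's symplectic sum theorem [G, Theorem 1.4] then gives a symplectic form on the sum which agrees with the given ones outside small neighborhoods of the $S_i$.

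*Luttinger surgery.* Let $L$ be a Lagrangian torus with meridian $m$, and let $\lambda$ be the Lagrangian push-off of a primitive curve on $L$. Reglue $\nu L$ so that $m\lambda^{\pm1}$ bounds a disc. The result is symplectic, with the form unchanged outside $\nu L$ [Lu, ADK]. If $L$ is Lagrangian for both forms, with the same Lagrangian framing, the result is doubly symplectic.

*Perturbation* [G, Lemma 1.6]. Suppose finitely many disjoint tori are Lagrangian for both forms, and each is nonzero in real homology. Choose a closed 2-form $\eta$ with nonzero integral on each. After adding an exact form, $\eta$ restricts to an area form on each. For small $\epsilon>0$ the tori are admissible for $\omega_\pm+\epsilon\eta$.

### Fibrations with double fibers

Let $S$ be a closed surface of odd genus at least 3, with a free orientation-preserving involution $\tau$. Put $\Sigma=S/\tau$ and
$$P(\tau)=(S\times\mathbb{CP}^1)\big/\,(x,z)\sim(\tau x,-z).$$
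With invariant area forms, $\omega_S\pm\omega_{\mathbb{CP}^1}$ make $P(\tau)$ doubly symplectic. It maps to the sphere $\mathbb{CP}^1/\pm$. The regular fibers are copies of $S$, and the two *double fibers*, over $0$ and $\infty$, are copies of $\Sigma$. All fibers are admissible. We give the regular fibers the product framing.

To frame a double fiber, choose an epimorphism $u:\pi_1\Sigma\to\mathbb Z$ with $\pi_1S=u^{-1}(2\mathbb Z)$, and a map $\Sigma\to S^1$ inducing it. The pullback of this map to $S$ has a square root $e:S\to S^1$, and $e\circ\tau=-e$. The map
$$(x,z)\mapsto\big([x],\ z/(|z|\,e(x))\big)$$
identifies the boundary of a neighborhood of either double fiber with $\Sigma\times S^1$. In this framing a nearby regular fiber is included by
$$\pi_1S\to\pi_1\Sigma\times\mathbb Z,\qquad \gamma\mapsto(\gamma,\,-u(\gamma)/2). \tag{3}$$
In particular, the loops on $\Sigma\times\{1\}$ with $u=0$ lie in the regular fiber group.

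Lanier and Margalit [LM] proved that, in genus at least 3, every nontrivial periodic mapping class other than a hyperelliptic involution normally generates the mapping class group. That group is finitely generated, so it is generated by finitely many free involutions $\tau_1,\dots,\tau_n$. We may take $n\ge2$ as large as we like.

Let $W(S)$ be the sum of $P(\tau_1),\dots,P(\tau_n)$ along regular fibers, glued by the identity of $S$. It is doubly symplectic and has $2n$ double fibers. The complement of their neighborhoods is an $S$-bundle over a planar surface, whose monodromy is the whole mapping class group. By the Dehn–Nielsen–Baer theorem, every orientation-preserving automorphism of $\pi_1S$ is then induced by conjugation in the group of the bundle. This gives:

$(**)$ *The kernel of any homomorphism from the group of this bundle meets $\pi_1S$ in an invariant subgroup.*

The same holds if a regular fiber is also removed.

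### Caps

Let $\Sigma$ have genus at least 4, and let $u:\pi_1\Sigma\to\mathbb Z$ be onto. Choose simple closed curves $c_i,d_i$ forming a geometric symplectic basis, with $u(c_1)=1$ and $u=0$ on the others. Let $\alpha,\beta\subset T^2$ be the two standard circles, and let $p\notin\alpha\cup\beta$. In $\Sigma\times T^2$ the tori
$$L_1=c_1\times\alpha,\qquad L_2=c_2\times\alpha,\qquad L_3=c_3\times\beta,\qquad L_4=c_4\times\alpha$$
are disjoint. They are Lagrangian for both forms $\omega_\Sigma\pm\omega_{T^2}$, and the product framing is the Lagrangian framing for both.

Perform Luttinger surgery on $L_1$ along $c_1$, on $L_2$ along $\alpha$, and on $L_3$ along $\beta$. Leave $L_4$ alone. Call the result $K$. The surface $\Sigma\times\{p\}$ is admissible in $K$, and we call $K^0=K\setminus\nu(\Sigma\times\{p\})$ a *cap*. Its boundary is $\Sigma\times S^1$.

**Lemma.** (a) *The groups $\pi_1(K^0\setminus L_4)$ and $\pi_1(K^0)$ are normally generated by the loops on $\Sigma\times\{1\}$ with $u=0$.*

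(b) *$K^0$ is aspherical, and its boundary is $\pi_1$-injective.*

*Proof.* Write $T_0=T^2\setminus\nu(p)$.

(a) The first group surjects onto the second, so we treat the first. Let $\rho$ be a homomorphism from it that kills the given loops.

Put $D_i=d_i\times\beta$ for $i=1,2,4$, and $D_3=d_3\times\alpha$. The torus $D_i$ meets $L_i$ transversely in one point and misses the other $L_j$. So the meridian of $L_i$ is conjugate to a commutator of two loops on the punctured $D_i$, one of which is a copy of $d_i$. That copy slides to the boundary in the complement of all four tori, so $\rho$ kills it. Hence $\rho$ kills all four meridians.

It follows that $\rho$, restricted to the complement of the four tori, factors through $\pi_1(\Sigma\times T_0)$. The surgery relations now say that $\rho$ kills $c_1$, $\alpha$ and $\beta$. The remaining generators have $u=0$, so $\rho$ is trivial.

(b) Cut $\Sigma$ along a curve $\delta$ into a one-holed torus $\Sigma_1\supset c_1\cup d_1$ and a surface $\Sigma_2$ containing the other curves. This cuts $K^0$ along $\delta\times T_0$ into pieces $K_1$ and $K_2$.

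The surgery on $L_1$ amounts to cutting along $\Sigma_1\times\alpha$ and regluing by a Dehn twist about $c_1$. So $K_1$ is a $\Sigma_1$-bundle over $T_0$. In the same way $K_2$ is a $T_0$-bundle over $\Sigma_2$. Both are aspherical.

The boundary of $K_i$ has two faces, $\Sigma_i\times\partial T_0$ and $\delta\times T_0$. One is the part over the boundary of the base, and the other is the union of the boundaries of the fibers. The exact sequence of the bundle shows that both faces are $\pi_1$-injective, and that their groups intersect exactly in $\pi_1(\delta\times\partial T_0)$.

Thus $K^0$ is a union of aspherical spaces along an aspherical $\pi_1$-injective subspace, and so is aspherical. The intersection property shows that a reduced word in the amalgam
$$\pi_1(\Sigma_1\times\partial T_0)*_{\pi_1(\delta\times\partial T_0)}\pi_1(\Sigma_2\times\partial T_0)$$
stays reduced in $\pi_1K_1*_{\pi_1(\delta\times T_0)}\pi_1K_2$. So $\partial K^0$ is $\pi_1$-injective. QED.

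### Assembly

Let $F'$ be a surface of genus 17. Choose one double fiber $F$ of $W(F')$. It has genus 9, so we may also form $W(F)$, whose double fibers have genus 5. Define $Y$ in two steps.

- Sum $W(F')$ with $W(F)$, identifying the chosen **double** fiber of the first with a **regular** fiber of the second.
- Sum a copy of $K$ onto every other double fiber of $W(F')$ and of $W(F)$, matching the classes $u$.

The gluing pattern is a tree, so each sum joins two separate manifolds, and $Y$ is doubly symplectic. Let $T\subset Y$ be the torus $L_4$ in one of the caps. It is Lagrangian for both forms, and it meets the torus $D_4$ once. After a perturbation, $T$ is admissible.

**Theorem 3.** *The group $\pi_1(Y\setminus T)$ has no nontrivial finite quotient.*

*Proof.* Let $\rho$ be a homomorphism from this group to a finite group. Consider the neck $F\times S^1$ between $W(F')$ and $W(F)$. Put $\Lambda=\pi_1F$ and $\Lambda'=\pi_1F'$, and choose standard generators of $\Lambda$ so that $u$ is as in section 2. Define
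$$N=\{\gamma\in\Lambda:\rho(\gamma,0)=1\},\qquad N'=\{\gamma\in\Lambda':\rho(\gamma,-u(\gamma)/2)=1\}.$$
Both have finite index, and they agree on $\ker u$. The group $N$ is the kernel of $\rho$ on the regular fiber of $W(F)$. By (3), $N'$ is its kernel on the regular fiber of $W(F')$. By $(**)$ both are invariant, so Theorem 2 gives $N=\Lambda$.

Thus $\rho$ kills the fiber group of $W(F)$. By (3) and part (a) of the Lemma, it kills the group of every cap attached to $W(F)$, and in particular the boundary groups of those caps. The bundle part of $W(F)$ has a planar base, and all but one of its boundary components are capped. So $\rho$ kills the whole group of that bundle, including the group of the neck.

The group of the neck contains the fiber group of $W(F')$. The same argument now shows that $\rho$ kills the caps attached to $W(F')$, and then its bundle part. The pieces are glued along a tree, so their groups generate $\pi_1(Y\setminus T)$. Hence $\rho$ is trivial. QED.

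*Proof of Theorem 1.* The group $\pi_1Y$ is a quotient of $\pi_1(Y\setminus T)$, so it has no nontrivial finite quotient. Finitely generated abelian groups are residually finite, and so are finitely generated linear groups by Malcev's theorem. This gives (1).

Each $P(\tau)$ has an orientation-reversing diffeomorphism $z\mapsto\bar z$, so it has signature zero. So does $\Sigma\times T^2$. By Novikov additivity, torus surgeries preserve the signature and our sums add signatures. Hence $\sigma(Y)=0$.

The Euler characteristic of $Y$ is the sum of those of the two bundles and the caps. Each term is a positive multiple of $2h-2$ for some $h\in\{5,9,17\}$. So $\chi(Y)$ is a positive multiple of 8, and it grows without bound with the number of involutions used. Since $b_1=0$, we have $b^\pm=\chi/2-1$, which gives (2).

Taubes [T] showed that the canonical class of a closed symplectic 4-manifold with $b^+>1$ has Seiberg–Witten invariant $\pm1$. Sivek [Si] showed that if also $b_1=0$, then its Donaldson invariants are nonzero. Applying these theorems to $\omega_+$ and to $\omega_-$ gives (3).

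The two bundles are aspherical, and their boundary components are aspherical and $\pi_1$-injective. The same is true of the caps by part (b) of the Lemma. A union of such pieces along boundary components is aspherical, which gives (4). QED.

## 4. Other Fundamental Groups and the Simply Connected Case

Gompf [G] realized every finitely presented group on a symplectic 4-manifold, using a rational elliptic surface to kill loops. That surface has $b^-=9$ and positive scalar curvature, so it is not symplectic for the reversed orientation. By Theorem 3, the pair $(Y,T)$ is a doubly symplectic substitute as far as finite quotients can tell.

**Theorem 4.** *For every finitely presented group $H$ there are a doubly symplectic 4-manifold $X$ with $b^\pm>1$ and an epimorphism $\pi_1X\to H$ through which every homomorphism from $\pi_1X$ to a finite group factors. The same then holds for homomorphisms to $GL_n(\mathbb C)$.*

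*Proof.* Choose a presentation of $H$, with at least one generator, in which every relator is nonempty and contains each generator at most once. To get one, replace each occurrence of a generator $x$ in a relator by a new generator $x'$, and add the relator $x'x^{-1}$.

Let $S$ bound a handlebody with one handle for each generator. Each relator runs over distinct handles, so it is represented by a simple closed curve on $S$. Together with the meridians of the handles, we obtain simple closed curves $\gamma_1,\dots,\gamma_m$. Each is nonzero in $H_1(S;\mathbb R)$, and killing them turns $\pi_1S$ into $H$.

Let $\alpha_1,\dots,\alpha_m$ be disjoint parallel essential circles in $T^2$, and let $q\in S$ lie on no $\gamma_i$. Give $S\times T^2$ the forms $\omega_S\pm\omega_{T^2}$. The tori $\gamma_i\times\alpha_i$ are disjoint, Lagrangian for both forms, and nonzero in real homology. After a small perturbation, they and $\{q\}\times T^2$ are disjoint admissible tori. Let $X$ be the sum with a copy of $(Y,T)$ along each of them.

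Every homology class of $Y$ orthogonal to $T$ is represented in $Y\setminus\nu T$. So $b^\pm(X)\ge b^\pm(Y)-1>1$.

Let $U$ be the complement in $S\times T^2$ of neighborhoods of the $m+1$ tori. The quotient of $\pi_1U$ by the normal closure of its boundary groups is $H$. Sending each copy of $\pi_1(Y\setminus T)$ to the identity therefore defines an epimorphism $\pi_1X\to H$, whose kernel is normally generated by those copies. By Theorem 3, every homomorphism to a finite group kills them. By Malcev's theorem, so does every homomorphism to $GL_n(\mathbb C)$. QED.

So nonvanishing for both orientations places no restriction on the finite quotients or the linear representations of $\pi_1$. On $Y$, for either orientation, the charge zero moduli space is the trivial connection alone, just as on a simply connected manifold. A proof of Kotschick's conjecture must use a consequence of simple connectivity that neither flat connections nor finite covers detect.

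The one step of our argument that needs a finite group is the coincidence $A_l=A_n$ in Theorem 2. I do not know how to force such a relation in $\pi_1$ itself while keeping both invariants nonzero. Doing so would have a further consequence. By [KNY, Theorem 1.9], a simply connected manifold with properties (2) and (3) of Theorem 1 would need 1-handles in every handle decomposition. Whether any closed simply connected 4-manifold needs them is a long-standing open problem [Ma].

## References

[ADK] D. Auroux, S. K. Donaldson and L. Katzarkov, *Luttinger surgery along Lagrangian tori and non-isotopy for singular symplectic plane curves*, Math. Ann. 326 (2003).

[B+] Y. Barnea, M. Ershov, A. Le Boudec, C. Reid, M. Vannacci and T. Weigel, *On commensurators of free groups and free pro-p groups*, preprint (2025).

[Bh] M. Bhattacharjee, *Constructing finitely presented infinite nearly simple groups*, Comm. Algebra 22 (1994).

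[BK] S. Baldridge and P. Kirk, *Constructions of small symplectic 4-manifolds using Luttinger surgery*, J. Differential Geom. 82 (2009).

[BM] M. Burger and S. Mozes, *Lattices in product of trees*, Publ. Math. IHÉS 92 (2000).

[FPS] R. Fintushel, B. D. Park and R. Stern, *Reverse engineering small 4-manifolds*, Algebr. Geom. Topol. 7 (2007).

[G] R. Gompf, *A new construction of symplectic manifolds*, Ann. of Math. 142 (1995).

[KNY] T. Kato, N. Nakamura and K. Yasui, *The simple type conjecture for mod 2 Seiberg–Witten invariants*, arXiv:2009.06791.

[Ko] D. Kotschick, *Orientations and geometrisations of compact complex surfaces*, Bull. London Math. Soc. 29 (1997).

[LM] J. Lanier and D. Margalit, *Normal generators for mapping class groups are abundant*, Comment. Math. Helv. 97 (2022).

[Lu] K. Luttinger, *Lagrangian tori in $\mathbb R^4$*, J. Differential Geom. 42 (1995).

[Ma] C. Manolescu, *From knots to four-manifolds*, arXiv:2601.05425.

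[Sa] L. Sadun, *A simple geometric representative for $\mu$ of a point*, arXiv:dg-ga/9501003.

[Si] S. Sivek, *Donaldson invariants of symplectic manifolds*, Int. Math. Res. Not. (2015).

[ST] *The Seiberg–Witten simple type conjecture*, arXiv:2612.19395.

[T] C. H. Taubes, *The Seiberg–Witten invariants and symplectic forms*, Math. Res. Lett. 1 (1994).

[Y] K. Yasui, *Geometrically simply connected 4-manifolds and stable cohomotopy Seiberg–Witten invariants*, arXiv:1807.11453.
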